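# The exact emptying threshold for overfitted hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the posterior distribution of a hidden Markov model fitted with $K$ states, and Dirichlet priors on the transition probabilities, to data generated by $r<K$ states. Let $\underline\alpha$ be the small Dirichlet hyperparameter and $d\ge1$ the dimension of the emission parameter. We prove that the extra states are emptied if and only if $\underline\alpha\le 1+(d-2)/(2r)$. Below this value their weights have exact order $n^{-1/2}$. At this value they vanish, but at no polynomial rate. Above it they merge with true states. In all three cases the marginal likelihood is determined up to a tight factor. This sharpens the theorem of van Havre, Rousseau, White and Mengersen (2016). We also prove their conjecture that the number of occupied states is consistent when $\underline\alpha$ is of order $1/n$. For hyperparameters that decrease at most polynomially, its posterior is consistent exactly when $\underline\alpha\log n\to0$.

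## 1 Introduction

A hidden Markov model (HMM) describes observations $y_{1:n}$ through an unobserved Markov chain $x_{1:n}$ on $[K]=\{1,\dots,K\}$ with transition matrix $Q=(q_{ij})$. Given the chain, the observations are independent and
$$y_t\mid x_t=j\ \sim\ g_{\gamma_j},\qquad \gamma_j\in\Gamma\subset\mathbb R^d .$$
The number of states is rarely known. It can be selected by penalised likelihood (Gassiat and Boucheron, 2003) or by marginal likelihood (Chen et al., 2024). A simpler Bayesian strategy is to fit too many states and let the prior empty those that are not needed.

For finite mixtures, Rousseau and Mengersen (2011) showed that extra components are emptied when the Dirichlet hyperparameters are below $d/2$, and merge when they are above $d/2$. Small weights do not by themselves make the number of occupied components consistent (Miller and Harrison, 2014; Alamichel et al., 2022). In Dirichlet process mixtures, consistency can be recovered by letting the concentration parameter adapt (Ascolani et al., 2023).

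Less is known for HMMs. Yamazaki and Watanabe (2005) studied the overfitted marginal likelihood by algebraic geometry. Gassiat and Rousseau (2014) obtained posterior rates that deteriorate near non-ergodic chains. They also proved merging under large hyperparameters when two states are fitted to independent data. Pham et al. (2026) bound errors in aggregated latent probabilities for Gaussian HMMs, with applications to maximum likelihood.

The closest work is van Havre et al. (2016). They give every row of $Q$ the *column prior* $\mathcal D(\bar\alpha,\dots,\bar\alpha,\underline\alpha,\dots,\underline\alpha)$, with $p$ entries equal to $\bar\alpha$ and $1\le p\le r$, where $r$ is the true number of states. With $m=K-r$, their Theorem 2.1 gives emptying if
$$\underline\alpha<\frac{d}{2(m^2-m+r+1)}$$
and $\bar\alpha$ is large enough. Their conservative bound on $\bar\alpha$ exceeds $15{,}000$ for $K=10$, and their rate is slower than $n^{-1/2}$ by a power of $n$. They also use diagonal and mixture priors, without theory, and conjecture that the number of occupied states is consistent when $\underline\alpha=\alpha_0/n$.

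Section 2 gives the exact condition for emptying, and the exact rate, for all three priors and every $d\geq 1$. Section 3 settles the conjecture. The proofs are in the appendices.

### 1.1 Notation and set-up

The $g_\gamma$ are densities with respect to a measure $\lambda$ on a locally compact separable metric space $\mathcal Y$. We write $\theta=(Q,\gamma_1,\dots,\gamma_K)$, and $\mu_Q$ for the stationary distribution of $Q$. The initial distribution $\mu_0$ of the fitted model is arbitrary and may depend on $Q$.

The data follow a stationary HMM $P^*$ with $r<K$ states. Its transition probabilities $q^*_{ab}$ are positive, its stationary distribution is $\mu^*$, and its emission parameters $\gamma_1^*,\dots,\gamma_r^*$ are distinct interior points of $\Gamma$. Put $g_a^*=g_{\gamma_a^*}$ and
$$m=K-r,\qquad d^*=r(r-1+d),\qquad \alpha_c=\frac{r-1+d/2}{r}.$$

Under the prior $\pi$, the rows of $Q$ and the $\gamma_j$ are independent, with the following laws.

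- **(C1)** Row $i$ is $\mathcal D(\alpha_{i1},\dots,\alpha_{iK})$. All $\alpha_{ij}\ge\underline\alpha>0$, with equality when $i\le r<j$.
- **(C2)** The $\gamma_j$ have a common density, positive and continuous on the interior of $\Gamma$.

For any $\bar\alpha\ge\underline\alpha$, (C1) includes the column prior. It also includes the diagonal prior, which has $\alpha_{ii}=\bar\alpha$ and $\alpha_{ij}=\underline\alpha$ otherwise.

For an event $A$ concerning $(\theta,x_{1:n})$, write $\pi(A\mid y_{1:n})=N_n(A)/D_n$. Here $D_n$ is the marginal likelihood divided by the true density of $y_{1:n}$. The symbols $o_P$ and $O_P$ refer to $P^*$. The letters $C$ and $\eta$ denote large and small positive constants, and $\lesssim$, $\asymp$ hide such constants.

## 2 Asymptotics of the posterior distribution

We use the following conditions.

- **[A1]** *Regularity.* The map $\gamma\mapsto g_\gamma(y)$ is continuous on $\Gamma$ and positive on its interior. Near each $\gamma_a^*$, the map $\gamma\mapsto g_\gamma$ is $C^2$ into $L^1(\lambda)$, and $\|\sqrt{g_\gamma}-\sqrt{g_a^*}\|_2\lesssim|\gamma-\gamma_a^*|$.
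- **[A2]** *Offset.* The integral $\int g_\gamma^2/\sum_a g_a^*\,d\lambda$ is bounded on a compact set $\Gamma_0\subset\operatorname{int}\Gamma$ of positive Lebesgue measure.
- **[A3]** *Strong identifiability.* Take at most $K$ points $\gamma_i\in\Gamma$ other than the $\gamma_a^*$, weights $\pi_i\ge0$, and positive semidefinite matrices $V_a$. Then
$$\sum_i\pi_ig_{\gamma_i}+\sum_a\big\{u_ag_a^*+v_a^T\nabla g_a^*+\operatorname{tr}(V_aD^2g_a^*)\big\}=0$$
forces all $\pi_i,u_a,v_a,V_a$ to vanish. Moreover, $g_\gamma\,d\lambda\to0$ vaguely along sequences with no limit point in $\Gamma$.
- **[A4]** Near each $\gamma_a^*$, the map $\gamma\mapsto g_\gamma/g_a^*$ is $C^2$ into $L^2(g_a^*\,d\lambda)$.

Conditions [A1] and [A3] are variants of those of van Havre et al. (2016), and [A2] is weaker than their offset condition. The last clause of [A3] is an addition, and is void when $\Gamma$ is compact. All four conditions hold for the Gaussian location family on $\mathbb R^d$ and the Poisson family on $[0,\infty)$. In both cases [A3] reduces, after a Fourier transform, to linear independence of exponential polynomials.

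Let $\mu_Q^{(1)}\ge\dots\ge\mu_Q^{(K)}$ be the ordered stationary probabilities.

**Theorem 2.1.** *Assume (C1), (C2) and [A1]–[A3], and also [A4] if $\underline\alpha\ge\alpha_c$. For every $M_n\to\infty$, the following events have posterior probability $1+o_P(1)$.*

*(i) If $\underline\alpha<\alpha_c$:*
$$\frac1{M_n\sqrt n}\le\mu_Q^{(K)}\le\mu_Q^{(r+1)}\le\frac{M_n}{\sqrt n}.$$

*(ii) If $\underline\alpha=\alpha_c$:*
$$n^{-1/2+1/M_n}\le\mu_Q^{(K)}\le\mu_Q^{(r+1)}\le n^{-1/M_n}.$$

*(iii) If $\underline\alpha>\alpha_c$: $\mu_Q^{(K)}\ge1/M_n$, and every $\gamma_j$ is within $M_nn^{-1/4}$ of some $\gamma_a^*$.*

*In case (ii), $1/\pi(\mu_Q^{(K)}>n^{-a}\mid y_{1:n})=O_P(1)$ for every $a>0$. In all cases $D_n/z_n$ and $z_n/D_n$ are $O_P(1)$, where*
$$z_n=n^{-\{d^*+mr\min(\underline\alpha,\alpha_c)\}/2}\,(\log n)^{1\{\underline\alpha=\alpha_c\}}.$$

The threshold depends on neither $K$ nor $\bar\alpha$. Since $\alpha_c\ge\min(1,d/2)$, any $\underline\alpha<\min(1,d/2)$ gives rate $n^{-1/2}$ whatever the true order. In the large simulation of van Havre et al., $r=2$ and $d=1$, so $\alpha_c=3/4$. The theorem extends to mixtures of the column and diagonal priors, because the posterior is then a convex combination of the two posteriors.

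A heuristic count explains $\alpha_c$. Put $\epsilon=n^{-1/2}$. An extra state of weight $w$ costs prior mass $w^{r\underline\alpha}$. If $w>\epsilon$, it can escape detection by imitating a true state to accuracy $\sqrt{\epsilon/w}$. It must do so in $d$ emission coordinates, $r-1$ outgoing probabilities and $r-1$ incoming probabilities, at a further cost $(\epsilon/w)^{r\alpha_c}$.

The main task is to show that no other configuration is cheaper. This is most delicate for $d=1$, where $\alpha_c<1$ and the Dirichlet density is unbounded at the threshold.

As in Rousseau and Mengersen (2011), we bound $D_n$ from below and $N_n$ from above. The upper bound has three steps.

1. We condition on the transition counts of the hidden path. This gives concentration inequalities that do not involve the mixing of $Q$.
2. States with nearly equal emissions define a linear system whose output must be small. We cover the set of such systems by boxes built from the controllability Gramian.
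3. We show that the Dirichlet singularities are integrable on these boxes when $\underline\alpha$ is near $\alpha_c$. Smaller values follow by interpolation.

## 3 The number of occupied states

Let $K_A$ be the number of distinct values in $x_{1:n}$. As in the sampler of van Havre et al., the fitted chain now starts from $\mu_0=\mu_Q$.

**Theorem 3.1.** *Assume (C2) and [A1]–[A3]. Use the column prior with $1\le p\le r$, fixed $\bar\alpha$, and $\underline\alpha=\underline\alpha_n\in[n^{-C},\bar\alpha]$ for some $C$. Then*
$$\pi(K_A=r\mid y_{1:n})=1+o_P(1)\quad\Longleftrightarrow\quad\underline\alpha_n\log n\to0 .$$
*If $\liminf\underline\alpha_n\log n>0$, then*
$$\frac{\pi(K_A=r\mid y_{1:n})}{\pi(K_A=K\mid y_{1:n})}=O_P\big(n^{-mr\underline\alpha_n/2}\big).$$

In particular, $\underline\alpha_n=\alpha_0/n$ with $p=1$ makes the posterior mode of $K_A$ consistent.

## 4 Discussion

Emptying the stationary distribution and leaving states unoccupied require different priors. A fixed $\underline\alpha\le\alpha_c$ achieves the first, whereas the second needs $\underline\alpha=o(1/\log n)$. Neither needs a large $\bar\alpha$, which removes the source of the small-sample bias reported by van Havre et al.

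We have not determined the threshold for Dirichlet priors outside (C1), such as column priors with $p>r$. Gaussian emissions with both mean and variance unknown violate [A3] and are also not covered.

## Appendix A: Proof of Theorem 2.1

### A.1 Reduction to a prior probability

A *flow* is a positive $K\times K$ matrix $F$ of total mass one whose $i$th row and $i$th column have the same sum $\mu_i$. It defines a stationary chain with transition probabilities $\hat q_{ij}=F_{ij}/\mu_i$. We write $E_{F,\gamma}$ for expectation under the corresponding HMM.

Let $c(j)$ be the index of the true parameter nearest to $\gamma_j$, and call $C_a=c^{-1}(a)$ a *cluster*. Let $\delta_j$ be the projection of $\gamma_j-\gamma^*_{c(j)}$ on the unit ball. A set used as an argument of $F$ or $\hat q$ denotes summation over that set. Put
$$\omega_j=\mu_j^{-1}\big(F(C_b,j),F(j,C_b)\big)_{b\le r}\in\mathbb R^{2r},\qquad L=3K^2+1 .$$
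Let $\mathcal T(\epsilon)$ be the set of $(F,\gamma)$ satisfying three conditions:

- **(T1)** $\sum_j\mu_j|\delta_j|^2\le\epsilon$.
- **(T2)** The law of $(c(x_1),\dots,c(x_L))$ under $F$ is within total variation $\epsilon$ of the law of $x_{1:L}$ under $P^*$.
- **(T3)** $|\sum_{j\in C_a}\mu_j\omega_j\delta_j^T|\le\epsilon$ for every $a$.

The first lemma adapts inequality (13) of Gassiat and Rousseau (2014).

**Lemma A.1.** *There is a bounded vector-valued function $\Phi$ on $\mathcal Y^L$ such that $|E_{F,\gamma}\Phi-E^*\Phi|\le\epsilon$ implies $(F,\gamma)\in\mathcal T(\epsilon)$.*

*Proof.* Let $(\varphi_l)$ be dense in $C_0(\mathcal Y)$. We claim that, for some $J$,
$$\sum_j\mu_j|\delta_j|^2\le J\max_{l\le J}\Big|\int\varphi_l\Big(\sum_j\mu_jg_{\gamma_j}-\sum_a\mu_a^*g_a^*\Big)d\lambda\Big| .$$
Otherwise take a counterexample for each $J$. Along a subsequence, each $\gamma_j$ either converges in $\Gamma$ or has no limit point. Let $I_a$ be the set of $j$ with $\gamma_j\to\gamma_a^*$, and put
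$$h=\sum_j\mu_j|\delta_j|^2+\sum_a\Big(|\mu(I_a)-\mu_a^*|+\Big|\sum_{j\in I_a}\mu_j\delta_j\Big|\Big).$$
Divide the difference of the mixtures by $h$ and expand to second order at each $\gamma_a^*$. A further subsequence yields a relation as in [A3], so all limiting coefficients vanish. The mass outside $\bigcup I_a$ is at most $\sum_a|\mu(I_a)-\mu_a^*|=o(h)$. Hence $h=o(h)$, a contradiction.

By [A3], the $g_a^*$ and their first derivatives are linearly independent. So there are bounded functions $\phi_a,\psi_a$ with
$$\int\phi_ag_{\gamma_j}=1_{c(j)=a}+O(|\delta_j|^2),\qquad\int\psi_ag_{\gamma_j}=1_{c(j)=a}\,\delta_j+O(|\delta_j|^2).$$
Let $\Phi$ be a large multiple of the vector of all $\varphi_l(y_1)$ with $l\le J$, all $\prod_{t\le L}\phi_{a_t}(y_t)$, and all $\phi_b(y_1)\psi_a(y_2)$ and $\psi_a(y_1)\phi_b(y_2)$. These give (T1), (T2) and (T3) in turn. ∎

Let $\mathbb P$ be the joint law of $(\theta,x_{1:n},y_{1:n})$ when $\theta\sim\pi$ and $x_1$ is uniform. Write $\mathbb P_\alpha$ when all hyperparameters equal $\alpha$. Let $\mathbf n=(n_{ij})$ be the transition counts, with row sums $n_i$. The *empirical flow* $F$ is obtained by adding a transition from $x_n$ to $x_1$, adding one to every count, and dividing by $n+K^2$.

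A path with given $(x_1,\mathbf n)$ is described by the ordered list of successors of each state. Such lists describe a path exactly when the last exits from the visited states other than $x_n$ form a tree directed towards $x_n$ (van Aardenne-Ehrenfest and de Bruijn, 1951). Counting the lists gives Whittle's (1955) formula. With rising factorials,
$$\mathbb P(x_1,\mathbf n)=\frac{\mathcal W}K\prod_i\frac{n_i!}{(\sum_j\alpha_{ij})_{n_i}}\prod_j\frac{(\alpha_{ij})_{n_{ij}}}{n_{ij}!},\qquad\mathcal W=\sum_{\text{trees}}\ \prod_{(i,j)\in\text{tree}}\frac{n_{ij}}{n_i}\le1.\tag{A.1}$$
In particular,
$$\mathbb P_\alpha(x_1,\mathbf n)\asymp n^{-K(K-1)}\,\mathcal W\prod_i\mu_i^{1-K}\prod_{i,j}\hat q_{ij}^{\,\alpha-1}.\tag{A.2}$$

Let $\bar\Phi_n$ be the average of $\Phi(y_{t:t+L-1})$ over $t$.

**Lemma A.2.** *For each $q\ge2$, conditionally on $(x_1,\mathbf n,\theta)$, the $L^q$ norm of $\bar\Phi_n-E_{F,\gamma}\Phi$ is at most $C_qn^{-1/2}$.*

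*Proof.* All admissible paths are equally likely. Condition also on the tree. Apart from the last exits, the moves out of $i$ are draws without replacement from an urn with proportions $\hat q_{i\cdot}+O(1/n_i)$. By Hoeffding's (1963) inequality, the proportions among its last $k$ balls are $\hat q_{i\cdot}+O(k^{-1/2})$ in $L^q$. Thus, if $p_t$ is the conditional law of $x_{t+1}$ given the past, $\sum_t|p_t-\hat q_{x_t\cdot}|$ is $O(\sqrt n)$ in $L^q$.

By Azuma's inequality, for bounded $f$ we may therefore replace $\sum_tf(x_{t-l:t+1})$ by $\sum_t\sum_j\hat q_{x_tj}f(x_{t-l:t},j)$, with error $O(\sqrt n)$ in $L^q$. Apply this $L-1$ times, starting from the conditional mean of $\Phi$ given the states. The result is a sum over single states, equal to $nE_{F,\gamma}\Phi+O(1)$. Finally, given the path, the centred terms $\Phi(y_{t:t+L-1})$ form $L$ families of independent bounded variables. ∎

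Let $\Omega_n=\{|\bar\Phi_n-E^*\Phi|\le C_0n^{-1/2}\}$. Its $P^*$-probability is $1-O(C_0^{-2})$. Fubini's theorem gives $E^*[1_{\Omega_n}N_n(A)]\le K\,\mathbb E[\mu_0(x_1)1_A1_{\Omega_n}]$. Fix a small $\epsilon_0>0$. By Lemmas A.1 and A.2, for any event $A$ determined by $(x_1,\mathbf n,\theta)$ and any $q$,
$$E^*[1_{\Omega_n}N_n(A)]\lesssim n^{-q/2}+\sum_u u^{-q}\,\mathbb E\big[\mu_0(x_1)1_{A\cap\mathcal T(u/\sqrt n)}\big].\tag{A.3}$$
Here $u$ ranges over the powers of two in $[1,\epsilon_0\sqrt n]$. From now on $n^{-1/2}\le\epsilon\le\epsilon_0$, except in Section A.5.

### A.2 A first bound on the prior mass

There are finitely many maps $c$, so we fix one. We also fix in each cluster a *base* state of largest weight. Let $B$ be the set of base states and $E$ its complement. Under (T2), base states have weight $\gtrsim1$.

**Lemma A.3.** *Let $\mathcal E$ be a set of pairs $(x_1,\mathbf n)$ satisfying (T2). Let $\mathcal E^+$ consist of the pairs whose counts are entrywise within a factor two of those of a member of $\mathcal E$ with the same $x_1$. Then $\mathbb P(\mathcal E)\lesssim\epsilon^{r(r-1)}\mathbb P(\mathcal E^+)$, uniformly over bounded hyperparameters.*

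*Proof.* We may fix the graph $H=\{(i,j):F_{ij}\ge\eta\}$. For small $\eta$ and $\epsilon_0$, (T2) implies that every word in $[r]^L$ is the image under $c$ of a path in $H$.

Call a real matrix *balanced* if its total is zero and each row sum equals the corresponding column sum. The space $\mathcal Z$ of balanced $r\times r$ matrices has dimension $r(r-1)$. We claim that summing over clusters maps the balanced matrices supported on $H$ onto $\mathcal Z$.

If not, some nonzero $h\in\mathcal Z$ is orthogonal to the image. Then $h(c(i),c(j))$ has the form $\text{const}+\varphi(j)-\varphi(i)$ on $H$. So the sum of $h$ along words of length $L$ takes at most $K^2$ values. On the other hand, its sums along the loops $1ab1$ and $1111$ differ for some $a,b$. Otherwise $h(a,b)=h(1,1)+h(1,b)-h(1,a)$, which is orthogonal to $\mathcal Z$. Concatenating $K^2$ loops of these two kinds gives $K^2+1$ values, a contradiction.

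Choose balanced integer matrices $Z_l$, supported on $H$, whose images form a basis of $\mathcal Z$. Take integer vectors $k$ with $|k|\le\eta'n$, where $\eta'$ is small. Each $\mathbf n+\sum k_lZ_l$ belongs to $\mathcal E^+$, and by (A.1) its probability is comparable to that of $\mathbf n$. There are $\gtrsim n^{r(r-1)}$ choices of $k$. By (T2), each resulting matrix arises from $\lesssim(n\epsilon)^{r(r-1)}$ choices of $(\mathbf n,k)$. ∎

For a Dirichlet vector with bounded parameters and $t_j\ge0$,
$$E\exp\Big(-\sum t_jq_j\Big)\lesssim\prod(1+t_j)^{-\alpha_j}.\tag{A.4}$$
To see this, write $q_j=G_j/S$ with Gamma variables $G_j$, and restrict $E\exp(-\sum t_jG_j)$ to $\{S\le1\}$, which is independent of $q$.

Generate the chain from independent infinite lists of successors, one for each state. Given $q$, the probability that each $j\in E$ occurs at most $k_j\ge1$ times among $n'$ entries of a list is at most $e^m\exp(-n'\sum_E q_j/2k_j)$, by exponential Markov. Apply this to the first $\eta n$ entries of each base list. With (A.4) and Lemma A.3, for any $w_j\ge1/n$,
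$$\mathbb P_\alpha\big(\text{(T2)},\ \mu_j\le w_j\ \forall j\in E\big)\lesssim\Psi_\alpha:=\epsilon^{r(r-1)}\prod_{j\in E}w_j^{r\alpha}.\tag{A.5}$$

We now divide the flows satisfying (T2) into *shells* $(w,R)$. For $j\in E$, let $w_j$ be the least of $\epsilon,2\epsilon,4\epsilon,\dots$ that is at least $\mu_j$. Let $R$ be the least of $1,2,4,\dots$ such that $\mu_j|\omega_j-\omega_{b(j)}|^2\le R^2\epsilon$ for all $j\in E$, where $b(j)$ is the base of the cluster of $j$. Put
$$w_+=\max_Ew_j,\qquad w_-=\min_Ew_j,\qquad\chi=w_+/w_-,\qquad U=\prod_{j\in E}\epsilon/w_j .$$
Let $V_\alpha$ be the $\mathbb P_\alpha$-probability of the shell. If $\chi>1$, we can also use the first $\eta nw_+$ entries of the list of a state with $w_j=w_+$. This improves (A.5) to
$$V_\alpha\lesssim\Psi_\alpha\,\chi^{-\alpha}.\tag{A.6}$$

The emission parameters are independent of $F$. Given $F$ in the shell,
$$\pi\big(\text{labels }c,\ \text{(T1), (T3)}\big)\lesssim\epsilon^{rd}\,U^{d/2}R^{-1}.\tag{A.7}$$
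Indeed, (T1) gives $|\delta_j|\le\sqrt{\epsilon/\mu_j}$, which accounts for $U^{d/2}$. Summing coordinates in (T3) gives $|\sum_{C_a}\mu_j\delta_j|\lesssim\epsilon$, so each base parameter lies in a ball of radius $C\epsilon$ given the others. Subtraction gives
$$\Big|\sum_{j\in C_a}\mu_j(\omega_j-\omega_{b(j)})\delta_j^T\Big|\lesssim\epsilon .$$
For large $R$, this confines the $\delta_j$ that determines $R$ to a ball of radius $CR^{-1}\sqrt{\epsilon/w_j}$, given the other non-base parameters.

### A.3 Two lemmas on matrices

Throughout, $O$ is a Haar-distributed $k\times k$ orthogonal matrix.

**Lemma A.4.** *Let $\rho_1\rho_2\ge\epsilon$. Let $\mathcal S$ be the set of $(s,\kappa,\Delta)\in\mathbb R^{(r-1)\times k}\times\mathbb R^{k\times k}\times\mathbb R^{k\times(r-1)}$ with*
$$|s|\le\rho_1,\qquad|\Delta|\le\rho_2,\qquad|\kappa|\lesssim1,\qquad|s\kappa^l\Delta|\lesssim\epsilon\quad(0\le l<k).$$
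*For every $f\ge0$, the integral $\int_{\mathcal S}f$ is at most $C\epsilon^{(r-1)k}$ times a sum of at most $C\log^k(2\rho_1\rho_2/\epsilon)$ terms of the form*
$$Ef(s'O^T,O\kappa'O^T,O\Delta').$$
*In each term the entries of $s',\kappa',\Delta'$ are independent of each other and of $O$, and uniform on centred intervals. For entries of $\kappa'$ on or above the diagonal, the interval is $[-C,C]$.*

*Proof.* Consider the regularised controllability Gramian
$$G=(\epsilon/\rho_1)^2I+\sum_{l<k}\kappa^l\Delta(\kappa^l\Delta)^T .$$
We have $\Delta\Delta^T\preceq G$ and $|sGs^T|\lesssim\epsilon^2$. By Cayley–Hamilton, $\kappa G\kappa^T\preceq CG$. Round the eigenvalues of $G^{1/2}$ to powers of two $\sigma_1\ge\dots\ge\sigma_k$. They lie between constant multiples of $\epsilon/\rho_1$ and $\rho_2$. With $\Sigma=\operatorname{diag}(\sigma)$ and $O_0$ the matrix of eigenvectors,
$$|sO_0\Sigma|\lesssim\epsilon,\qquad|\Sigma^{-1}O_0^T\kappa O_0\Sigma|\lesssim1,\qquad|\Sigma^{-1}O_0^T\Delta|\lesssim1 .$$

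These bounds persist for $O=O_0e^\Omega$, where $\Omega$ is skew-symmetric with $|\Omega_{ij}|\le\eta\sigma_i/\sigma_j$ for $i>j$, since $\Sigma^{-1}e^{\pm\Omega}\Sigma$ is bounded. Such $O$ have Haar measure $\gtrsim v_\sigma=\prod_{i>j}\sigma_i/\sigma_j$. For each of them, $(sO,O^T\kappa O,O^T\Delta)$ lies in the box
$$\mathcal B_\sigma=\big\{|s'_{bi}|\le C\epsilon/\sigma_i,\ \ |\kappa'_{ij}|\le C\min(1,\sigma_i/\sigma_j),\ \ |\Delta'_{ib}|\le C\sigma_i\big\}.$$
Hence $1_{\mathcal S}\lesssim\sum_\sigma v_\sigma^{-1}P\{(sO,O^T\kappa O,O^T\Delta)\in\mathcal B_\sigma\}$. The box has volume $C\epsilon^{(r-1)k}v_\sigma$, and Fubini's theorem concludes. ∎

**Lemma A.5.** *Let $X$ be the $(k+1)\times k$ matrix with a nonzero row $v$, indexed by $0$, above the identity. Let $Y$ be a bounded $k\times(k+1)$ matrix whose $k\times k$ minors are all $\gtrsim1$ in modulus. Let $\Xi$ be upper triangular with independent uniform entries on $[-C,C]$, independent of $O$ and of a random matrix $T^0$ jointly. Put $T=XO\Xi O^TY+T^0$. For $0<t<1$ and any column $j_0$,*
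$$E\prod_{(i,j)\ne(0,j_0)}|T_{ij}|^{-t/3}\lesssim|v|^{-kt/3}.$$

*Proof.* Let $\mathsf m(Z)$ and $\mathsf m'(Z)$ be the products of the moduli of the leading and of the trailing principal minors of $Z$. We use three facts.

(a) If some affine forms $\ell_i(\Xi)$ have a coefficient matrix with a maximal minor $J\neq 0$, then $E\prod|\ell_i|^{-t}\lesssim|J|^{-t}$. Rotate the corresponding variables to make that submatrix triangular, and integrate them one at a time.

(b) On upper triangular matrices, the map taking $\Xi$ to the upper triangular part of $Z\Xi Z'$ has determinant of modulus $\mathsf m(Z)\mathsf m'(Z')$. For generic matrices, write $Z=L_1U_1$ and $Z'=U_2L_2$, with $L_i$ unit lower triangular and $U_i$ upper triangular. The $L_i$ contribute a unipotent map. The $U_i$ contribute $\prod_{i\le j}(U_1)_{ii}(U_2)_{jj}$, which is the stated product.

(c) If $Z$ and $Z^{-1}$ are bounded, then $E\,\mathsf m(ZO)^{-t}\lesssim1$. Factoring $Z$ as lower triangular times orthogonal reduces this to $Z=I$. Obtain $O$ by Gram–Schmidt from a matrix $G$ with independent columns uniform in the unit ball, so that $\mathsf m(O)\ge\mathsf m(G)$. Integrate $\mathsf m(G)^{-t}$ over a cube, in the order $G_{k1},G_{k-1,1},\dots,G_{11}$. At its turn, $G_{l1}$ occurs only in the minor of order $l$, and integration replaces that minor by its cofactor. What remains is the same integral for the submatrix in rows $1,\dots,k-1$ and columns $2,\dots,k$. Induction proves (c).

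Label column $j_0$ as $0$. Given $O$, reorder the other rows and columns so that $\mathsf m(O)\,\mathsf m'(O^TY_{\cdot,1:k})\gtrsim1$. This is possible by repeated Laplace expansion. Split the entries of $T$ other than $(0,0)$ into the classes
$$\{1\le i\le j\},\qquad\{i>j\ge0\},\qquad\{i=0,\ j\ge1\}.$$

- By (b), the first class has a maximal minor $\gtrsim1$.
- The second is upper triangular after reversing rows and columns. It has a minor $\mathsf m(PO)\mathsf m'(O^TY')$, where $P$ is a permutation matrix and $Y'$ consists of $k$ columns of $Y$.
- The third has a minor $\gtrsim\prod_l|(vO)_l|$, with respect to the diagonal of $\Xi$.

By (a) and Hölder's inequality, the expectation over $\Xi$ is
$$\lesssim\sum_{P,Y'}\Big\{\mathsf m(PO)\,\mathsf m'(O^TY')\prod_l|(vO)_l|\Big\}^{-t/3}.$$
Apply Hölder's inequality again. The first two factors are controlled by (c), and $E\prod_l|(vO)_l|^{-t}\lesssim|v|^{-kt}$. ∎

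### A.4 The sharp bound on the prior mass

**Lemma A.6.** *Let $r\ge2$.*

*(a) If $0<\tau<1/(r+2)$, then $V_{1-\tau}\lesssim\Psi_{1-\tau}\,U^{r-1}\chi^{-\tau}\log^m(2R\chi)$.*

*(b) If $0<\tau<1/3$, then $V_{1-\tau}\lesssim\Psi_{1-\tau}\,U^{r-1}(R\chi)^C$.*

*Proof.* By (A.6) we may assume $w_+>\epsilon$. Choose one cluster containing a state with $w_j=w_+$. Set $W_b=w_+$ for that cluster and $W_b=0$ for the others.

Replace each empirical flow by a ball of radius $\eta/n$ in the $K(K-1)$-dimensional space of flows. This changes the entries by bounded factors, the law of $x_{1:L}$ by $O(1/n)$, and $\omega_j$ by $O(1/(n\mu_j))$. By (A.2),
$$V_{1-\tau}\lesssim\int\prod_{i,j}\hat q_{ij}^{\,-\tau}\prod_i\mu_i^{1-K}\,dF .$$
The integral runs over flows that satisfy the shell conditions up to constant factors. In particular, within each cluster,
$$|\omega_j-\omega_{j'}|\lesssim\rho:=R\sqrt{\epsilon/w_-}.$$

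Cut $F$ into blocks $C_b\times C_a$. As linear coordinates, take the block totals, the weights $\mu_j$, the margins of the off-diagonal blocks, and the interior of every block. By (T2), the totals range over a set of volume $\lesssim\epsilon^{r(r-1)}$, and we fix them. The factor $\mu_i^{1-K}$ converts the $K-1$ free coordinates of row $i$ from flows into transition probabilities. For rows of weight $\gtrsim1$, this conversion only changes constants.

*Step 1: one block.* For $\tau<1/3$ and fixed margins, the integral of $\prod\hat q_{ij}^{-\tau}$ over the interior of the block $C_b\times C_a$ is
$$\lesssim\prod_{i\in C_b}\hat q(i,C_a)^{-\tau}\prod_{j\in C_a}\big(F(C_b,j)+W_b\big)^{-\tau}.\tag{A.8}$$
To prove this, split the domain according to an entry $F_{i_0j_0}\gtrsim1$. The free variables are $\hat q_{ij}\in[0,1]$ for $i\ne i_0$, $j\ne j_0$. The other entries are given by
$$\hat q_{ij_0}=\hat q(i,C_a)-\sum_{j\ne j_0}\hat q_{ij},\qquad F_{i_0j}=F(C_b,j)-\sum_{i\ne i_0}\mu_i\hat q_{ij}.$$
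Apply Hölder's inequality to these three classes of affine forms. Within a class, the forms involve disjoint variables. The integral of $|\ell|^{-3\tau}$ over a unit cube is $\lesssim\|\ell\|^{-3\tau}$, where $\|\ell\|$ is the largest coefficient, including the constant term. When $W_b>0$, some $i\ne i_0$ has $\mu_i\gtrsim W_b$. This proves (A.8).

*Step 2: proof of (b).* If $\rho\ge\eta$, then $w_+/\epsilon\lesssim R^2\chi$, and (A.6) suffices. Otherwise $\mu_j\asymp w_j$ for all $j\in E$, and all coordinates of the $\omega_j$ are $\asymp1$. Applying (A.8) to every block leaves an integrand $\lesssim\prod_E w_j^{-r\tau}$. The weights and margins range over a volume $\lesssim\prod_Ew_j(w_j\rho^2)^{r-1}$. Since $w_j\rho^2\le\epsilon R^2\chi$, (b) follows.

*Step 3: reduction of (a) to one cluster.* Apply (A.8) to the off-diagonal blocks only. The remaining integral is bounded by a product over clusters, and singletons contribute bounded factors. Fix a cluster $C_a$ with $k+1\ge2$ states. On it, define the row vectors $\nu,\xi_b$, the columns $\zeta_b$ and the matrix $T$ by
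$$\nu_j=\frac{\mu_j}{\mu(C_a)},\qquad\xi_{bj}=\frac{F(C_b,j)}{\mu(C_a)},\qquad\zeta_{jb}=\hat q(j,C_b),\qquad T_{ij}=\hat q_{ij}.$$
The numbers $A_b=\nu\zeta_b\asymp1$ and $A_b'=\xi_b\mathbf1\asymp1$ are fixed by the block totals. The cluster contributes
$$I_a=\int\prod_{b\ne a}\Big[\prod_j\{(\xi_{bj}+W_b)\zeta_{jb}\}^{-\tau}\Big]\prod_{i,j}T_{ij}^{-\tau}.$$
Put $t=(r+2)\tau<1$ and $\Lambda=\epsilon^{(r-1)k}\log^k(2R\chi)$. We shall prove that
$$\int\prod_j\{(\xi_{bj}+W_b)\zeta_{jb}\}^{-t}\lesssim\Lambda\prod_{j\in C_a\cap E}w_j(w_j+W_b)^{-t}\qquad(b\neq a),\tag{A.9}$$
$$\int\prod_{i,j}T_{ij}^{-t/3}\lesssim\Lambda\prod_{j\in C_a\cap E}w_j(w_j+W_a)^{-t/3}.\tag{A.10}$$
Use Hölder's inequality with weight $1/(r+2)$ for each of the $r-1$ integrals (A.9), and weight $3/(r+2)$ for (A.10). This gives
$$I_a\lesssim\Lambda\prod_{j\in C_a\cap E}w_j^{1-r\tau}(w_j/w_+)^\tau ,$$
and the product over $a$ proves (a).

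*Step 4: the linear system.* Choose any state of $C_a$ with weight $\gtrsim1$, call it $0$, and call the others $1,\dots,k$. Set $w_j=1$ for the base. Up to constants, products over $C_a\cap E$ and over $j\ge1$ then agree.

Let $\Pi=I-\mathbf1\nu$. Factor $\Pi=XY$, where $Y$ consists of rows $1,\dots,k$ of $\Pi$, and $X$ has the row $v=-(\nu_j/\nu_0)_{j\ge1}$ above the identity. All maximal minors of $Y$ equal $\pm\nu_0$. Put
$$s_b=\xi_bX,\qquad\Delta_b=Y\zeta_b\quad(b\ne a),\qquad\kappa=YTX .$$
Then, for $j\ge1$,
$$\xi_{bj}=(A_b'-s_b\mathbf1)\nu_j+s_{bj},\qquad\xi_{b0}=(A_b'-s_b\mathbf1)\nu_0,\qquad\zeta_{jb}=A_b+\Delta_{jb}.\tag{A.11}$$
Also $T=X\kappa Y+T^0$, where $T^0=\mathbf1\xi_a+\zeta_a\nu-A_a\mathbf1\nu$ depends only on $(\nu,s,\Delta)$. The measure of integration is therefore comparable to $d\nu\,ds\,d\kappa\,d\Delta$, for every admissible choice of state $0$.

We have $|\kappa|\lesssim1$, $|\Delta|\lesssim\rho$ and $|s|\lesssim w_+\rho$. Moreover,
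$$s_b\kappa^l\Delta_{b'}=\xi_b\Pi(T\Pi)^l\zeta_{b'}=O(\epsilon)\qquad(l<k).$$
To see this, expand each $\Pi$ as $I-\mathbf1\nu$. Every term is a signed product of normalised probabilities of words in the cluster labels. By (T2), it equals $\pm A_b'A_a^lA_{b'}+O(\epsilon)$, and the signs cancel. So Lemma A.4 applies, with $\rho_1\rho_2/\epsilon\asymp R^2\chi$, and produces the factor $\Lambda$.

*Step 5: proof of (A.9).* By (T2), $\xi_b\zeta_b\gtrsim1$. Split the domain according to a state $0$ with $\xi_{b0}\zeta_{0b}\gtrsim1$. Its factor is bounded, and $A_b'-s_b\mathbf1\gtrsim1$. By (A.11), integrating $(\xi_{bj}+W_b)^{-t}$ over $0\le\nu_j\lesssim w_j$ gives at most $Cw_j(w_j+W_b)^{-t}$, uniformly in $s$.

It remains to bound $E\prod_j|A_b+(O\Delta_b')_j|^{-t}$. The vector $O\Delta'_b$ has a radial nonincreasing density. Its law is thus dominated by a constant times a mixture of uniform laws on centred cubes. Finally, $E|A_b+Z|^{-t}\lesssim1$ for $Z$ uniform on any centred interval.

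*Step 6: proof of (A.10).* Split the domain according to an entry $F_{0j_0}\gtrsim1$ of the diagonal block, and fix $\nu$. Apply Lemma A.5, with $\Xi$ the upper triangular part of $\kappa'$. It bounds each expectation from Lemma A.4 by
$$C|v|^{-kt/3}\lesssim\prod_{j\ge1}(\nu_j+W_a)^{-t/3}.$$
Integration in $\nu$ gives (A.10). ∎

**Proposition A.7.** *For each $\alpha>0$ there are $\beta\in\mathbb R$ and $\eta>0$ such that*
$$\mathbb P_\alpha\big(\mathcal T(\epsilon),\ \text{the weights lie in shell }w\big)\lesssim\epsilon^{d^*+mr\alpha}\,U^{-\beta}\chi^{-\eta}.$$
*Here $\beta<0$ if $\alpha<\alpha_c$, and $\beta=r(\alpha-\alpha_c)$ otherwise.*

*Proof.* Let $\alpha^\circ=1-1/(2r)$, so that $\alpha^\circ\le\alpha_c$. By (A.2) and Hölder's inequality,
$$V_{\vartheta\alpha+(1-\vartheta)\alpha'}\lesssim V_\alpha^\vartheta\, V_{\alpha'}^{1-\vartheta}\qquad(0<\vartheta<1).$$
We first show that, for $\alpha\ge\alpha^\circ$,
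$$V_\alpha\lesssim\Psi_\alpha\,U^{r-1}R^{1/2}\chi^{-\eta}.\tag{A.12}$$
At $\alpha=\alpha^\circ$, this is (A.6) for $r=1$ and Lemma A.6(a) for $r\ge3$. For $r=2$, interpolate between part (b) at $\tau=3/10$, with a small weight $\vartheta$, and part (a) at the value $\tau<1/4$ that makes the average $1/4$. The loss $(R\chi)^{C\vartheta}$ is absorbed when $\vartheta$ is small. For $\alpha>\alpha^\circ$, use (A.2) and the bound $\hat q_{bj}\lesssim w_j$ for $b\in B$, $j\in E$.

Now multiply (A.12) by (A.7) and sum over $R$. Since $\Psi_\alpha=\epsilon^{r(r-1)+mr\alpha}U^{-r\alpha}$, we obtain the result with $\beta=r(\alpha-\alpha_c)$.

For $\alpha<\alpha^\circ$, write $\alpha=\vartheta\alpha^\circ+(1-\vartheta)\alpha'$ with $\alpha'>0$. Interpolate between (A.12) at $\alpha^\circ$ and (A.6) at $\alpha'$. This gives $\beta=r\alpha-\vartheta(r-1)-d/2$. As $\vartheta\uparrow\alpha/\alpha^\circ$, this tends to $\alpha/(2\alpha^\circ)-d/2<0$. ∎

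### A.5 Lower bounds

**Lemma A.8.** *Consider a finite HMM with transition probabilities $q_{ij}$ and emission densities $g_j$. Partition its states into $C_1,\dots,C_r$, and let $\nu_a$ be a probability vector on $C_a$. Start the chain at time $0$ from $\nu^*=\sum_a\mu_a^*\nu_a$. Put*
$$M_{ab}(y)=\Big(\frac{q_{ij}g_j(y)}{q_{ab}^*g_b^*(y)}\Big)_{i\in C_a,\,j\in C_b},\qquad\Pi_b=I-\mathbf1\nu_b .$$
*Let $\|\cdot\|$ be the $L^2(g_b^*\,d\lambda)$ norm of the largest absolute row sum. Suppose that, for all $a,b$,*
$$\|M_{ab}\Pi_b\|\le\tfrac12,\quad\|\nu_aM_{ab}\Pi_b\|\le\epsilon_1,\quad\|M_{ab}\mathbf1-\mathbf1\|\le\epsilon_2,\quad\|\nu_aM_{ab}\mathbf1-1\|\le\epsilon_1\epsilon_2 .$$
*Then the law of $y_{1:n}$ is within total variation $\{\exp(9n\epsilon_1^2\epsilon_2^2)-1\}^{1/2}$ of its law under $P^*$.*

*Proof.* Let $(a_t)$ be the true hidden chain, and put $v_t=\nu_{a_0}M_{a_0a_1}(y_1)\cdots M_{a_{t-1}a_t}(y_t)$. Then $L_t=v_t\mathbf1$ is the likelihood ratio of the class labels and observations, so it is a $P^*$-martingale. Put $e_t=v_t\Pi_{a_t}$, so that $v_t=L_t\nu_{a_t}+e_t$ and $e_t\mathbf1=0$. Omitting subscripts,
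$$e_{t+1}=L_t\nu M\Pi+e_tM\Pi,\qquad L_{t+1}-L_t=L_t(\nu M\mathbf1-1)+e_t(M\mathbf1-\mathbf1).$$
Since $e_0=0$ and $\|L_t\|_2$ is nondecreasing, induction gives $\|e_t\|_2\le2\epsilon_1\|L_t\|_2$. Hence $E^*L_{t+1}^2\le(1+9\epsilon_1^2\epsilon_2^2)E^*L_t^2$. The result follows by Cauchy–Schwarz and by discarding the labels. ∎

Fix a small $\eta$, and let $\epsilon=h/\sqrt n$ with $h$ a small constant. In this subsection $E=\{r+1,\dots,K\}$. In each row below, the first entry is determined by the others.

*The emptying set.* Define $S_0$ by the following conditions, for $a\le r$, $2\le b\le r$ and $j\in E$:
$$|\gamma_a-\gamma_a^*|\le\epsilon,\quad|q_{ab}-q_{ab}^*|\le\epsilon,\quad q_{aj}\le\epsilon,\quad\gamma_j\in\Gamma_0,\quad q_{j1}\ge1-\eta .$$
Then $\pi(S_0)\asymp\epsilon^{d^*+mr\underline\alpha}$.

By [A1], replacing each $\gamma_a$ by $\gamma_a^*$ changes the law of the observations by $O(h)$ in total variation. Split every $j\in E$ into $r$ states $(j,b)$, according to the decomposition $g_{\gamma_j}=\sum_bg_{\gamma_j}g_b^*/\sum_ag_a^*$. Let $C_b$ consist of $b$ and the states $(j,b)$, and let $\nu_b$ be the point mass at $b$. In column $(j,b)$, the entry of $M_{ab}$ is $q_{ij}g_{\gamma_j}/(q^*_{ab}\sum_{a'}g^*_{a'})$, which has norm $O(q_{ij})$ by [A2]. Row $b$ of $\Pi_b$ is zero, so $\|M_{ab}\Pi_b\|=O(\eta)$. Lemma A.8 applies with $\epsilon_1=C\epsilon$ and $\epsilon_2=C$.

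*The merging sets.* Assume [A4]. Take a power of two $w\in[\epsilon/\eta^2,\eta^2]$, and put $\rho=\sqrt{\epsilon/w}$. Let $C_1=\{1\}\cup E$, and let the other classes be singletons. Define $S_w$ by successive conditions, for $i,j\in E$ and $2\le a,b\le r$. First require
$$q_{ij}\in[\eta,2\eta],\qquad|q_{ib}-q_{1b}^*|\le\rho,\qquad q_{1j}\in[w,2w).$$
Let $\nu=\nu_1$ be the probability vector proportional to $\big(1,\ q_{1E}(q_{11}^*I-Q_{EE})^{-1}\big)$. Its coordinates satisfy $\nu(j)\asymp w$ and $\sum_{l\in C_1}\nu(l)q_{lj}=q^*_{11}\nu(j)$. Next require
$$\Big|\sum_{l\in C_1}\nu(l)q_{lb}-q_{1b}^*\Big|\le\epsilon,\qquad|q_{ab}-q_{ab}^*|\le\epsilon,\qquad|q_{aj}-q_{a1}^*\nu(j)|\le w\rho,$$
$$|\gamma_j-\gamma_1^*|\le\rho,\qquad\Big|\sum_{l\in C_1}\nu(l)\gamma_l-\gamma_1^*\Big|\le\epsilon,\qquad|\gamma_a-\gamma_a^*|\le\epsilon .$$
These sets are disjoint, and $\mu_Q^{(K)}\gtrsim w$ on $S_w$. The prior density there is $\asymp w^{mr(\underline\alpha-1)}$. Multiplying by the lengths of the intervals gives
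$$\pi(S_w)\asymp\epsilon^{d^*}w^{mr\underline\alpha}\rho^{2m(r-1)+md}=\epsilon^{d^*+mr\alpha_c}\,w^{mr(\underline\alpha-\alpha_c)}.$$

To check Lemma A.8, write $M_{ab}=P\,(I+\operatorname{diag}u)$, where $P=(q_{ij}/q^*_{ab})$ and $u_j=g_{\gamma_j}/g_b^*-1$. Put $s=\nu_aP-\nu_b$. By construction and [A4],
$$|P\mathbf1-\mathbf1|+\|u\|\lesssim\rho,\qquad|s|+\|\nu_b\operatorname{diag}u\|\lesssim w\rho,\qquad|s\mathbf1|+\|\nu_bu\|\lesssim\epsilon .$$
The last bound uses a second-order expansion and $w\rho^2=\epsilon$. The row of $\Pi_b$ indexed by $b$ is $O(w)$, and the columns of $P$ indexed by $E$ are $O(\eta)$. So $\|M_{ab}\Pi_b\|=O(\eta)$, and the lemma applies with $\epsilon_1=Cw\rho$ and $\epsilon_2=C\rho$.

**Lemma A.9.** *For every $\varepsilon>0$ there are $h,h'>0$ with the following property for large $n$. Every measurable subset $S$ of $S_0$, or of $\bigcup_wS_w$ under [A4], satisfies*
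$$P^*\{N_n(S)<h'\pi(S)\}\le\varepsilon .$$

*Proof.* On these sets, every row of $Q^2$ dominates a constant multiple of $\nu^*$. Let $\mathcal L_\theta$ be the likelihood ratio of $y_{4:n}$ for the chain with $x_3\sim\nu^*$. Whatever $\mu_0$ is, the likelihood ratio of $y_{1:n}$ is at least $H(y_{1:3})\mathcal L_\theta$, for a positive function $H$ independent of $n$ and $\theta$. This uses the positivity and continuity in [A1].

The total variation bounds above give $P^*(\mathcal L_\theta<1/2)\lesssim h$. By Fubini's theorem and Markov's inequality, $\int_S\mathcal L_\theta\,d\pi\ge\pi(S)/4$ outside an event of probability $O(h)$. Choose $h$, and then $h'$, small. ∎

### A.6 End of the proof

Apply Lemma A.9 to $S_0$ in case (i), to the union of the $S_w$ in case (ii), and to the set with largest $w$ in case (iii). This gives $z_n/D_n=O_P(1)$. In case (ii), keeping only the sets with $w\ge Cn^{-a}$ also gives $z_n/N_n(\mu_Q^{(K)}>n^{-a})=O_P(1)$.

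By (C1), $\mathbb P\lesssim\mathbb P_{\underline\alpha}$. Put $\epsilon=u/\sqrt n$ and $M=M_n$; we may assume $M\le\sqrt{\log n}$. By (A.3) with $q$ large, it suffices to prove that
$$\mathbb P_{\underline\alpha}(\mathcal T(\epsilon))\lesssim u^Cz_n,\qquad\mathbb P_{\underline\alpha}(A\cap\mathcal T(\epsilon))\le o(1)\,u^Cz_n\tag{A.13}$$
for the exceptional events $A$.

We first treat the empirical weights $\mu_j$, summing Proposition A.7 over the shells. Recall that base states have weight $\gtrsim1$.

(i) Here $\beta<0$, so $\sum_wU^{-\beta}\lesssim1$. The shells compatible with $\max_E\mu_j>M/\sqrt n$ contribute $\lesssim(M/u)^\beta$ to this sum. Next consider the event that $\max_E\mu_j\le M^{1/m}/\sqrt n$ and $\min_E\mu_j\le1/(M\sqrt n)$. By (A.5) and (A.7), its intersection with $\mathcal T(\epsilon)$ has probability $\lesssim u^{d^*}M^{-r\underline\alpha/m}z_n$.

(ii) Here $\beta=0$. The sum of $\chi^{-\eta}$ is bounded when either $w_+$ or $w_-$ is fixed. Each of these takes $O(\log n)$ values. Only $O(1+M^{-1}\log n)$ values of $w_+$ are compatible with $\max_E\mu_j>n^{-1/M}$. The same holds for $w_-$ and the event $\min_E\mu_j<n^{-1/2+1/M}$.

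(iii) Here the bound is $\epsilon^{d^*+mr\alpha_c}\prod_E w_j^\beta$ with $\beta>0$. The sum of these products is bounded. The shells compatible with $\min_E\mu_j<1/M$ contribute $\lesssim(\epsilon+1/M)^\beta$. Also, by (A.3), the complement of $\mathcal T(M/\sqrt n)$ has posterior probability $o_P(1)$. Together with (T1), this gives the claim about the $\gamma_j$.

This proves (A.13) for the empirical weights. It also gives $D_n=O_P(z_n)$, and hence the additional claim in case (ii).

Finally, given $(x_1,\mathbf n,\gamma)$, the rows of $Q$ are Dirichlet with parameters $n_{ij}+\underline\alpha$ under $\mathbb P_{\underline\alpha}$. Their Gamma representation shows that the variables $\log(q_{ij}/\hat q_{ij})$ are tight, uniformly in the counts. By the Markov chain tree theorem (Anantharam and Tsoucas, 1989), each stationary probability is a ratio of polynomials in the transition probabilities with nonnegative coefficients. So the variables $\log(\mu_Q(j)/\mu_j)$ are uniformly tight too. The event that one of them exceeds $\frac12\log M$ in modulus therefore satisfies (A.13). Applying the bounds for $\mu_j$ with $\sqrt M$ in place of $M$ completes the proof. ∎

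## Appendix B: Proof of Theorem 3.1

Write $\underline\alpha=\underline\alpha_n$ and $z_n'=n^{-d^*/2}\underline\alpha^{r(r-p)}$. The constants in (A.3), (A.4), (A.7) and Lemmas A.3 and A.9 are uniform in $\underline\alpha\le\bar\alpha$. Since $\underline\alpha\ge n^{-C}$, the remainder in (A.3) and all exponentially small terms are negligible. The Dirichlet normalising factor of each row is $\asymp\underline\alpha^{K-p}$, so
$$\pi(S_0)\asymp z_n'\,n^{-mr\underline\alpha/2}.$$

For a set $H$ of transitions, let $e(H)$ be the number that end outside $[p]$. Except with exponentially small probability, $n_{ij}\ge\eta n$ implies $q_{ij}\ge\eta/2$. For $f\ge0$,
$$\mathbb E\Big[f(Q)\prod_Hq_{ij}\Big]\lesssim\underline\alpha^{e(H)}\,\mathbb E'f(Q),\tag{B.1}$$
where $\mathbb E'$ increases by one the hyperparameters indexed by $H$.

Under (T2), each of the $r^2$ blocks contains a transition with $n_{ij}\gtrsim n$. Let $H$ consist of one such transition per block. At least $r-p$ clusters are disjoint from $[p]$, so $e(H)\ge r(r-p)$. Lemma A.3, (A.7) and (B.1) now give
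$$\mathbb P(\mathcal T(u/\sqrt n))\lesssim u^{d^*}z_n' .$$

*Sufficiency.* Suppose $\underline\alpha\log n\to0$. Lemma A.9 gives $z_n'/D_n=O_P(1)$. On $\mathcal T(\epsilon)$ all base states are visited, so $K_A\ne r$ means that some state of $E$ is visited. There are four cases, and each improves the last bound by a factor $o(1)u^C$ in (A.3).

1. If $\max_E\mu_j>n^{-1/4}$, then (A.7) supplies the factor $u^{d/2}n^{-d/8}$. In the remaining cases $H=B\times B$.
2. If $[p]\not\subset B$, then $e(H)\ge r(r-p+1)$, which supplies $\underline\alpha^r$.
3. Suppose $[p]\subset B$ and $n_{ij}\ge1$ for some $j\in E$. Given $Q$, the latter has probability at most $\min(1,nq_{ij})$. Under $\mathbb E'$, the density of $q_{ij}$ is $\lesssim\underline\alpha\,q^{-1}(1-q)^{\bar\alpha-1}$. This supplies $\underline\alpha\log n$.
4. Otherwise $[p]\subset B$ and $x_1=j\in E$ is never entered. The weight in (A.3) then satisfies
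$$\mathbb E[\mu_Q(j)\mid x_1,\mathbf n]\le\sum_i\mathbb E[q_{ij}\mid x_1,\mathbf n]\le K\underline\alpha/\bar\alpha .$$

Hence $N_n(K_A\ne r)=o_P(z_n')$, which proves consistency.

*Necessity.* Suppose $\liminf\underline\alpha\log n>0$. On $\mathcal T(\epsilon)\cap\{K_A=r\}$ we have $H=B\times B$, and the first $\eta n$ successors of each base state avoid $E$. Given $Q$, the latter has probability at most $\exp(-\eta n\sum_{B\times E}q_{bj})$. Use this function as $f$ in (B.1). With (A.4), Lemma A.3, (A.7) and (A.3), we obtain
$$N_n(K_A=r)=O_P\big(z_n'\,n^{-mr\underline\alpha}\big).$$

Let $S$ be the part of $S_0$ on which $q_{aj}\ge n^{-3/4}$ for all $a\le r<j$. Since $\underline\alpha\log n$ is bounded below,
$$\int_{n^{-3/4}}^{hn^{-1/2}}\underline\alpha\,q^{\underline\alpha-1}dq\asymp n^{-\underline\alpha/2},$$
and so $\pi(S)\asymp z_n'n^{-mr\underline\alpha/2}$. On $S$, all entries of $Q^2$ are $\gtrsim n^{-3/4}$. Therefore
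$$E^*N_n(S\cap\{K_A<K\})\lesssim\pi(S)\,e^{-\eta n^{1/4}}.$$
By Lemma A.9, $z_n'n^{-mr\underline\alpha/2}/N_n(K_A=K)=O_P(1)$. This proves the bound on the posterior odds.

If $\underline\alpha_n\log n$ does not tend to zero, that bound holds along a subsequence. The odds of $K_A=r$ against $K_A=K$ are then $O_P(1)$, so consistency fails. ∎
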